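\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\op}{\operatorname}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Milnor--Wood inequality and symplectic pairs]{A Milnor--Wood inequality and four-dimensional symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Euler class of a taut foliation with an invariant transverse area form on a closed four-manifold has Gromov norm at most $1/2$, unless the manifold is a sphere bundle. We deduce that a closed four-manifold $M$ with a symplectic pair is either a sphere bundle or has simplicial volume at least $6|\chi(M)|$. Both constants are optimal. In particular, Gromov's question on the simplicial volume and the Euler characteristic has a positive answer for manifolds with symplectic pairs.
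\end{abstract}

\section{Introduction}

Let $M$ be a smooth, closed and connected four-manifold. Two closed two-forms $\omega$ and $\eta$ on $M$ form a \emph{symplectic pair} \cite{BK} if $\omega^2=\eta^2=0$ and $\omega\wedge\eta$ vanishes nowhere. Their kernels are tangent to complementary foliations $\F_\omega$ and $\F_\eta$, and $\Omega_\pm=\eta\pm\omega$ are symplectic forms which induce opposite orientations.

The two foliations belong to a larger class. An oriented two-dimensional foliation $\F$ of $M$ is \emph{taut} if some closed two-form $\theta$ is positive on its leaves. An \emph{invariant transverse area form} for $\F$ is a closed two-form $\nu$ with $\ker\nu=T\F$. For $\F_\omega$ one takes $\theta=\eta$ and $\nu=\omega$. The fibres of a surface bundle over a surface, flat or not, are another example, provided that the fibre class is nonzero in real homology.

Symplectic pairs arise from metrics whose harmonic forms have harmonic products \cite{K} and from flat symplectic bundles \cite{KM}. Bande and Ghiggini \cite{BG} began the search for obstructions to their existence which go beyond the presence of two foliations and two symplectic forms. They proved that $(M,\Omega_\pm)$ is minimal, and they classified the pairs admitting a symplectic sphere of nonnegative square. In that case $M$ is \emph{ruled}, by which we mean diffeomorphic to an oriented $S^2$-bundle over a closed oriented surface. The present article is about all the other manifolds.

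For a map $f\colon\Sigma\to M$ from a closed oriented surface and a class $c\in H^2(M;\R)$, we write $\langle c,f\rangle$ for the value of $c$ on $f_*[\Sigma]$.

\begin{thm}\label{main}
Let $\F$ be a taut foliation with an invariant transverse area form on a closed four-manifold $M$ which is not ruled. Then every continuous map $f\colon\Sigma\to M$ from a closed, connected and oriented surface of genus $g$ satisfies
\[
|\langle e(T\F),f\rangle|\le\max(0,2g-2).
\]
Equivalently, the real Euler class $e(T\F)$ is represented by a singular cocycle bounded by $1/2$.
\end{thm}

\begin{rem}
Equality holds for the inclusion of a compact leaf. The fibres of a sphere bundle show that ruled manifolds have to be excluded.
\end{rem}

Theorem \ref{main} is a four-dimensional version of Thurston's inequality for taut foliations of three-manifolds \cite{Th}, in the form for singular surfaces given by Gabai \cite{Ga}. For surface bundles with hyperbolic fibre it is due to Morita \cite{Mo}. There it comes from the Milnor--Wood inequality and the action of $\pi_1(M)$ on the circle at infinity of the fibre. Our proof uses no action on a circle.

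Genus bounds for \emph{embedded} surfaces in foliated four-manifolds were proposed by Kronheimer \cite{Kr}; see also \cite{Sc}. For an embedded surface in our setting, one can add the Seiberg--Witten adjunction inequalities \cite{OS} of the two orientations, and the self-intersection cancels. For an immersed surface each double point weakens the resulting bound, so this gives no control on the Gromov norm. Theorem \ref{main} says that double points are of no help.

Gromov asked whether a closed aspherical manifold with simplicial volume $\|M\|=0$ must have zero Euler characteristic \cite[p.~232]{Gr2}; see \cite{BFR} for recent work. For symplectic pairs we obtain a sharp quantitative answer, without assuming asphericity.

\begin{thm}\label{volume}
If a closed four-manifold $M$ carries a symplectic pair and is not ruled, then
\[
\|M\|\ge 6\,|\chi(M)|\quad\text{and}\quad \|M\|\ge 9\,|\op{sign}(M)|.
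\]
\end{thm}

The first inequality is an equality for products of hyperbolic surfaces \cite{Bu1}. For surface bundles it was proved by Bucher \cite{Bu2}, improving a result of Hoster and Kotschick \cite{HK}.

\begin{rem}
A metric whose harmonic forms have harmonic products has harmonic forms of constant length \cite{K}. If $b_+$ and $b_-$ are both positive, a self-dual and an anti-self-dual harmonic form of equal length give a symplectic pair. Theorem \ref{volume} therefore applies to all geometrically formal four-manifolds with indefinite intersection form.
\end{rem}

We give three consequences. The first extends the theorem of Thurston and Gabai on compact leaves.

\begin{cor}\label{leaves}
Let $M$ and $\F$ be as in Theorem \ref{main}, and let $L$ be a compact leaf of genus at least two. Then $[L]$ has Gromov norm $2|\chi(L)|$. In particular no singular surface homologous to $L$ has smaller genus. Moreover $\pi_1(L)\to\pi_1(M)$ is injective.
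\end{cor}

The second replaces the symplectic sphere in the classification of \cite{BG} by a hypothesis on the fundamental group.

\begin{cor}\label{amenable}
Let $M$ carry a symplectic pair and have amenable fundamental group. Then either $M$ is a sphere bundle over $S^2$ or $T^2$, or both classes $c_1(M,\Omega_\pm)$ are torsion, $\chi(M)=\op{sign}(M)=0$ and $b_1(M)\ge2$. In particular, if $\pi_1(M)$ is finite, then $M$ is diffeomorphic to $S^2\times S^2$.
\end{cor}

The third concerns manifolds which need not fibre.

\begin{cor}\label{luttinger}
Let $\Sigma$ and $\Sigma'$ be closed oriented surfaces of genus at least two. Let $M$ be obtained from $\Sigma\times\Sigma'$ by Luttinger surgeries on disjoint tori $\alpha_i\times\beta_i$, where $\alpha_i\subset\Sigma$ and $\beta_i\subset\Sigma'$ are simple closed curves. Then $M$ carries a symplectic pair, and $\|M\|\ge\|\Sigma\times\Sigma'\|$.
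\end{cor}

For instance, the symplectic homology $S^2\times S^2$ of Fintushel, Park and Stern \cite{FPS}, recently shown to be aspherical by Baykur \cite{Bay}, has simplicial volume at least $24$.

Holomorphic curves in the class of $f$ need not exist. We use instead the minimisers of a functional which, up to a topological term, is the $L^2$ norm squared of the Cauchy--Riemann operator for \emph{two} almost complex structures at once, one for each orientation. Comparing the two forms of its Euler--Lagrange equation produces a section whose zeros all have the same sign.

This step is modelled on Webster's formulas for minimal surfaces in K\"ahler surfaces \cite{We}, which were extended to the almost K\"ahler case by Chen and Tian \cite{CT}, Ma \cite{Ma} and Ville; see \cite{Re} for an account. For a symplectic pair our functional is the Dirichlet energy, and Proposition \ref{adjunction}(i) below can be obtained by applying those formulas to both orientations. In general the minimisers are not minimal surfaces.

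Two symplectic forms $\Omega_\pm$ of opposite orientations come from a symplectic pair exactly when $(\Omega_+-\Omega_-)^2=(\Omega_++\Omega_-)^2=0$. Theorem \ref{main} needs only one of these two equations, and Theorem \ref{volume} uses both. We do not know whether Theorem \ref{volume} holds for every manifold which is symplectic for both orientations, and we do not classify the non-ruled manifolds with symplectic pairs.

In Section \ref{sec:adj} we introduce the functional and prove the inequality for its conformal critical points. In Section \ref{sec:min} we show that a counterexample to Theorem \ref{main} would yield one which is such a critical point. The results stated above are proved in Section \ref{sec:proofs}.

\section{Adjunction inequalities}\label{sec:adj}

In this section and the next we fix $\F$, $\theta$ and $\nu$ as in the introduction. Let $E=T\F$ and let $H$ be the $\theta$-orthogonal complement of $E$. Then
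\[
\theta=\sigma+h\nu,
\]
where $h$ is a function and $\sigma$ is a two-form with kernel $H$ which is positive on $E$. In general $\sigma$ is not closed. After multiplying $\nu$ by a large constant we may assume that $|h|\le1/2$. The forms
\[
\Omega_\pm=\theta\pm\nu=\sigma+(h\pm1)\nu
\]
are then symplectic and induce opposite orientations.

Choose complex structures $J_E$ on $E$ and $J_H$ on $H$, compatible with $\sigma$ and $\nu$ respectively. Let $G$ be the metric which equals $\sigma(\cdot,J_E\cdot)$ on $E$ and $\nu(\cdot,J_H\cdot)$ on $H$, and makes $E$ and $H$ orthogonal. The almost complex structures $J_\pm=J_E\oplus(\pm J_H)$ are compatible with $\Omega_\pm$. We put $e=c_1(E,J_E)=e(T\F)$ and $n=c_1(H,J_H)$, so that $c_1(M,\Omega_\pm)=e\pm n$.

For a closed connected Riemann surface $(\Sigma,j)$ and a map $f\colon\Sigma\to M$ we define
\[
\E(f,j)=\frac12\int_\Sigma|df|^2,\qquad
\Phi(f,j)=\E(f,j)+\int_\Sigma f^*(h\nu).
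\]
Both functionals are conformally invariant. Since $|f^*\nu|\le\frac12|df|^2$, we have
\begin{equation}\label{coercive}
\tfrac12\E\le\Phi\le\tfrac32\E,
\end{equation}
and the same holds for the integrals over any subset of $\Sigma$.

In a holomorphic coordinate $z=s+it$ put $p_\pm=f_s+J_\pm f_t$. Then
\[
\tfrac12|p_\pm|^2=\tfrac12\bigl(|f_s|^2+|f_t|^2\bigr)-(\sigma\pm\nu)(f_s,f_t).
\]
Hence, \emph{for either choice of sign}, the integrand of $\Phi$ equals
\begin{equation}\label{twoways}
\tfrac12|p_\pm|^2\,ds\wedge dt+f^*\Omega_\pm .
\end{equation}
In particular all $J_+$-holomorphic maps and all $J_-$-holomorphic maps are critical points of $\Phi$.

We denote components in $E$ and $H$ by superscripts and set
\[
w=f_s^E+J_Ef_t^E,\qquad w'=f_s^E-J_Ef_t^E,\qquad a_\pm=f_s^H\pm J_Hf_t^H .
\]
Thus $p_\pm=w+a_\pm$. Let $\nabla$ be the direct sum of Hermitian connections on $E$ and $H$. It preserves $G$, $J_+$ and $J_-$. We denote its torsion by $T$.

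\begin{lemma}\label{system}
Let $f$ be a smooth critical point of $\Phi(\cdot,j)$. Locally on $\Sigma$ there is a constant $C$ such that
\begin{equation}\label{ELp}
|\nabla_sp_\pm-J_\pm\nabla_tp_\pm|\le C|p_\pm| .
\end{equation}
If $f$ is moreover weakly conformal, then $|a_+||a_-|=|w||w'|$ and
\begin{equation}\label{ELw}
|\nabla_sw-J_E\nabla_tw|\le C|w| .
\end{equation}
\end{lemma}

\begin{proof}
For $X,Y\in T_xM$ define $Q_\pm(X,Y)\in T_xM$ by
\[
G\bigl(Q_\pm(X,Y),\xi\bigr)=G\bigl(X+J_\pm Y,\;T(\xi,X)+J_\pm T(\xi,Y)\bigr)
\]
for all $\xi\in T_xM$. These are homogeneous quadratic polynomials in $(X,Y)$, and $Q_\pm$ vanishes when $X+J_\pm Y=0$.

Let $f$ be \emph{any} smooth map from a disc to $M$ and $\xi$ a compactly supported section of $f^*TM$. The covariant derivative of $p_\pm$ along a variation with velocity $\xi$ is
\[
\nabla_s\xi+J_\pm\nabla_t\xi+T(\xi,f_s)+J_\pm T(\xi,f_t).
\]
Since $\Omega_\pm$ is closed, \eqref{twoways} and an integration by parts give
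\begin{equation}\label{variation}
\delta\Phi(\xi)=\int G\bigl(Q_\pm(f_s,f_t)-\nabla_sp_\pm+J_\pm\nabla_tp_\pm,\;\xi\bigr)\,ds\,dt .
\end{equation}
For a critical point this implies \eqref{ELp}.

The left-hand side of \eqref{variation} does not depend on the sign. The $E$-component of $\nabla_sp_\pm-J_\pm\nabla_tp_\pm$ is $\nabla_sw-J_E\nabla_tw$, which does not depend on the sign either. Every pair $(X,Y)$ occurs as $(f_s,f_t)$ for some map, so
\[
Q_+^E=Q_-^E
\]
as polynomials. Call this polynomial $q$. For a critical point we have
\begin{equation}\label{wq}
\nabla_sw-J_E\nabla_tw=q(f_s,f_t).
\end{equation}

We regard $(w,w',a_+,a_-)$ as linear coordinates on $T_xM\oplus T_xM$. The polynomial $q$ vanishes when $w=a_+=0$ and when $w=a_-=0$. So each monomial of its restriction to $\{w=0\}$ contains both a coordinate of $a_+$ and a coordinate of $a_-$. As $q$ is quadratic, this restriction is bilinear in $(a_+,a_-)$. Therefore
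\begin{equation}\label{qbound}
|q(f_s,f_t)|\le C\bigl(|w||df|+|a_+||a_-|\bigr).
\end{equation}
Finally, identifying $E_x$ and $H_x$ with $\C$ by unitary frames, we compute
\[
w'\overline w+a_-\overline{a_+}=|f_s|^2-|f_t|^2-2i\,G(f_s,f_t).
\]
If $f$ is weakly conformal the right-hand side vanishes, so $|a_+||a_-|=|w||w'|$. Now \eqref{ELw} follows from \eqref{wq} and \eqref{qbound}.
\end{proof}

We will use the Carleman similarity principle \cite[Section~2.3]{MS2} in the following form. If a smooth complex-valued function $u$ satisfies $|\partial_zu|\le C|u|$, then locally $u$ is the product of a nowhere zero continuous function and an antiholomorphic function. On a connected domain, either $u\equiv0$ or all zeros of $u$ are isolated and have negative index. The same then holds for a section $u$ of a Hermitian line bundle with $|\nabla_su-i\nabla_tu|\le C|u|$.

\begin{prop}\label{adjunction}
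Let $f\colon(\Sigma,j)\to M$ be a smooth, weakly conformal critical point of $\Phi$.
\begin{enumerate}
\item[(i)] If $f$ is holomorphic neither for $J_+$ nor for $J_-$, then $\langle e,f\rangle\le-\chi(\Sigma)$.
\item[(ii)] If $f$ is $J_+$-holomorphic and its image is not contained in a leaf, then $\langle n,f\rangle\ge\chi(\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
The local expressions $w\,d\bar z$ define a section of $\Lambda^{0,1}T^*\Sigma\otimes f^*E$, namely twice the antilinear part of $(df)^E$. This line bundle has degree $\chi(\Sigma)+\langle e,f\rangle$. If $w\not\equiv0$, then by \eqref{ELw} all zeros have negative index, so the degree is at most zero.

Suppose that $w\equiv0$. Then $p_\pm=a_\pm$, and \eqref{ELp} shows that each of $a_+$ and $a_-$ either vanishes identically or has isolated zeros. Since $|a_+||a_-|=0$, one of them vanishes identically, and $f$ is holomorphic for $J_+$ or for $J_-$. This proves (i).

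In case (ii) we have $w\equiv0$, $a_+\equiv0$ and $a_-\not\equiv0$. The expressions $a_-\,d\bar z$ define a section of $\Lambda^{0,1}T^*\Sigma\otimes f^*(H,-J_H)$, whose zeros have negative index by \eqref{ELp}. Hence $\chi(\Sigma)-\langle n,f\rangle\le0$.
\end{proof}

Part (ii) is a version of the tangency formula of Mu\~noz and Presas used in \cite[Proposition~2.2]{BG}. To deal with holomorphic maps we need the following consequence of the work of Taubes and Liu \cite{Liu}. An \emph{exceptional sphere} is an embedded symplectic sphere of square $-1$.

\begin{thm}[{\cite[Section~1]{MS1}}]\label{uniruled}
Suppose that a closed symplectic four-manifold contains an embedded connected symplectic surface $S$ with $\langle c_1,S\rangle\ge1$ which is not an exceptional sphere. Then the manifold is $\C P^2$, an $S^2$-bundle over a surface, or a blow-up of one of these.
\end{thm}

\begin{prop}\label{holomorphic}
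If $M$ is not ruled, then every map $f\colon(\Sigma,j)\to M$ which is holomorphic for $J_+$ or $J_-$ satisfies $\langle e,f\rangle\le\max(0,-\chi(\Sigma))$.
\end{prop}

\begin{proof}
Replacing $\nu$ by $-\nu$ exchanges $J_+$ and $J_-$ and does not change $e$, so we may assume that $f$ is $J_+$-holomorphic. Suppose that $\langle e,f\rangle>\max(0,-\chi(\Sigma))$. We first find a surface as in Theorem \ref{uniruled} in $(M,\Omega_+)$.

If the image of $f$ lies in a leaf $L$, then $L$ is compact and $f$ is a branched covering of $L$ of some degree $d$. Since $d\chi(L)=\langle e,f\rangle>0$, the leaf is a sphere. Its normal bundle is flat, so $\langle c_1,L\rangle=2$ and we take $S=L$.

Otherwise Proposition \ref{adjunction}(ii) gives $\langle e+n,f\rangle>0$. The map $f$ covers a simple $J_+$-holomorphic curve $u$, which satisfies $\langle c_1,u\rangle\ge1$ and $\langle e,u\rangle>0$. If $u$ parametrised an exceptional sphere, we would have $\langle e+n,u\rangle=1$. We would also have $\langle n,u\rangle\ge2$ by Proposition \ref{adjunction}(ii), contradicting $\langle e,u\rangle>0$. So if $u$ is an embedding we take $S$ to be its image. If it is not, it can be perturbed to a symplectic immersion whose only singularities are positive transverse double points, of which there is at least one \cite{Mc}. Resolving them gives an embedded connected symplectic surface $S$ of positive genus in the same homology class.

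Thus $M$ is one of the manifolds listed in Theorem \ref{uniruled}. It is symplectic for both orientations, so $b_-(M)>0$ and $M\ne\C P^2$. As it is not ruled, it is a nontrivial blow-up of a ruled manifold. Then $b_-(M)\ge2$ and $M$ contains an embedded sphere of square $-1$. This is impossible for a manifold which is symplectic for the opposite orientation, by Seiberg--Witten theory \cite[Proposition~1.5]{BG}.
\end{proof}

\section{Existence of minimisers}\label{sec:min}

Call a map $f\colon\Sigma\to M$ from a closed, connected and oriented surface \emph{bad} if
\[
\langle e,f\rangle>\max(0,-\chi(\Sigma)).
\]
In this section we prove the following statement.

\begin{prop}\label{existence}
If there is a bad map, then there is a bad map which is a smooth, weakly conformal critical point of $\Phi(\cdot,j)$ for some complex structure $j$ on its domain.
\end{prop}

The proof follows the method of Schoen--Yau \cite{SY} and Sacks--Uhlenbeck \cite{SU}. We give the details because $\Phi$ is not the Dirichlet energy. Embed $(M,G)$ isometrically in a Euclidean space, and let $W^{1,2}(\Sigma,M)$ be the set of $W^{1,2}$ maps with values in $M$ almost everywhere. The next lemma is a form of the concentration-compactness principle of Lions \cite{Li}.

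\begin{lemma}\label{weak}
Suppose that $f_k\to f$ weakly in $W^{1,2}(\Sigma,M)$, and that the measures $\frac12|df_k|^2$ converge weakly to a measure $\mu$ without atoms. Then $\int f_k^*\alpha\to\int f^*\alpha$ for every smooth two-form $\alpha$ on $M$.
\end{lemma}

\begin{proof}
For bounded functions $A,B,C\in W^{1,2}(\Sigma)$ put $\tau(A,B,C)=\int_\Sigma A\,dB\wedge dC$. This form is alternating, and Wente's inequality \cite[Chapter~3]{He} gives
\begin{equation}\label{wente}
|\tau(A,B,C)|\le c\,\|dA\|_{L^2}\|dB\|_{L^2}\|dC\|_{L^2}.
\end{equation}
We may assume that $\alpha=\varphi_1\,d\varphi_2\wedge d\varphi_3$ for smooth functions $\varphi_i$ on $M$. Let $A,B,C$ be the compositions of the $\varphi_i$ with $f$, and let $A+A_k$, $B+B_k$, $C+C_k$ be their compositions with $f_k$. The functions $A_k,B_k,C_k$ are bounded in $L^\infty\cap W^{1,2}$ and tend to zero in $L^2$.

Expand $\tau(A+A_k,B+B_k,C+C_k)$. The mixed terms tend to zero. For example, to treat $\tau(A,B_k,C_k)$ we may assume by \eqref{wente} that $A$ is smooth, and then this term equals $-\int B_k\,dA\wedge dC_k$.

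It remains to consider $\tau(A_k,B_k,C_k)$. The measure $\mu'=\mu+\frac12|df|^2$ has no atoms. Given $\delta>0$, choose finitely many smooth functions $\rho_i\ge0$ with $\sum\rho_i^3=1$, such that their supports $K_i$ satisfy $\mu'(K_i)<\delta$ and each point lies in at most three of them. Then
\[
\tau(A_k,B_k,C_k)=\sum_i\tau(\rho_iA_k,\rho_iB_k,\rho_iC_k)+o(1).
\]
By \eqref{wente}, the upper limit of its absolute value is at most
\[
c'\sum_i\mu'(K_i)^{3/2}\le3c'\delta^{1/2}\mu'(\Sigma),
\]
with $c'$ independent of $\delta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Let $g$ be the least genus of a surface admitting a bad map, and let $\Sigma$ have genus $g$. Let $m$ be the infimum of $\Phi(f,j)$ over all smooth bad maps $f\colon\Sigma\to M$ and all complex structures $j$. The infimum is the same over Lipschitz maps. Take a minimising sequence $(f_k,j_k)$ of smooth maps. By \eqref{coercive} their energies are bounded. We pass to subsequences without further mention.

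\smallskip
\emph{Step 1: the complex structures converge.} For $g=0$ we may take $j_k$ to be standard, so let $g\ge1$. Then $e$ vanishes on all spheres, since otherwise one orientation of some sphere would be bad.

No bad map from $\Sigma$ sends an essential simple closed curve to a null-homotopic loop. Indeed, compressing along such a curve would give either one surface of genus $g-1$, or two surfaces of positive genera adding up to $g$, with the same total homology class. One of these surfaces would be bad.

Give $(\Sigma,j_k)$ its hyperbolic metric, or its flat metric of area one. If the systoles tended to zero, $\Sigma$ would contain essential conformally embedded cylinders $S^1\times[0,l_k]$ with $l_k\to\infty$. On one of the circles $S^1\times\{t\}$ we would have $\int|\partial_\vartheta f_k|^2d\vartheta\le2\E(f_k,j_k)/l_k$. For large $k$ the image of that circle would be short, hence null-homotopic, which is impossible.

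By Mumford's compactness theorem, or Mahler's if $g=1$, we may assume after composing with orientation-preserving diffeomorphisms that $j_k\to j$ smoothly. Then $\Phi(f_k,j)\to m$. From now on we use only $j$.

\smallskip
\emph{Step 2: the energy does not concentrate.} Let $\mu$ be the weak limit of the measures $\mu_k=\frac12|df_k|^2$. If $g=0$, we first compose $f_k$ with a M\"obius transformation so that $\mu_k$ has its centre of mass at the origin of $\R^3\supset S^2$; this is possible by Hersch's lemma \cite{Her}. In that case an atom of $\mu$ carries at most half of the total mass.

Suppose that $\mu(\{x\})=\delta>0$, and denote by $D_r$ the coordinate disc of radius $r$ around $x$. Choose $\rho_k\to0$ such that both $\mu_k(D_{\rho_k})$ and $\mu_k(D_{\rho_k^2})$ tend to $\delta$. For some $r_k\in(\rho_k^2,\rho_k)$ we have
\[
\int_{\partial D_{r_k}}|\partial_\vartheta f_k|^2\,d\vartheta\le\frac{2\E(f_k,j)}{|\log\rho_k|}\longrightarrow0 .
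\]
Coning off in normal coordinates, we see that the loop $f_k|_{\partial D_{r_k}}$ bounds a Lipschitz disc whose energy tends to zero. Glue this disc to $f_k|_{\Sigma\setminus D_{r_k}}$ and, with the opposite orientation, to $f_k|_{D_{r_k}}$. We obtain maps $f_k'\colon\Sigma\to M$ and $f_k''\colon S^2\to M$ such that
\[
\langle e,f_k'\rangle+\langle e,f_k''\rangle=\langle e,f_k\rangle,\qquad
\Phi(f_k')+\Phi(f_k'')\longrightarrow m .
\]
Their energies tend to $\mu(\Sigma)-\delta$ and $\delta$ respectively.

If $g\ge1$, then $\langle e,f_k''\rangle=0$, so $f_k'$ is bad. By \eqref{coercive} it satisfies $\Phi(f_k')\le m-\delta/2+o(1)$. If $g=0$, then one of $f_k'$ and $f_k''$ is bad, and both satisfy this bound because $\mu(\Sigma)-\delta\ge\delta$. In either case we contradict the definition of $m$. So $\mu$ has no atoms.

\smallskip
\emph{Step 3: the limit.} Let $\varepsilon$ be a closed two-form representing $e$. Smooth maps are dense in $W^{1,2}(\Sigma,M)$ because $\Sigma$ has dimension two \cite{ScU}. The functionals $\Phi$ and $f\mapsto\int f^*\varepsilon$ are continuous for the strong topology. Hence the latter is integer-valued and locally constant, and $\Phi\ge m$ on the open set
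\[
\mathcal B=\Bigl\{f\in W^{1,2}(\Sigma,M):\int_\Sigma f^*\varepsilon>\max(0,-\chi(\Sigma))\Bigr\}.
\]

Let $f$ be the weak limit of the $f_k$. Lemma \ref{weak} with $\alpha=\varepsilon$ shows that $f\in\mathcal B$. The same lemma with $\alpha=h\nu$, together with the lower semicontinuity of $\E$, shows that $\Phi(f,j)\le m$. So $f$ minimises $\Phi$ on $\mathcal B$ and is a critical point.

By a theorem of Rivi\`ere \cite[Theorem~I.2]{Ri}, every $W^{1,2}$ critical point of a functional $\E(f)+\int f^*\beta$, with $\beta$ a smooth two-form on a closed target, is continuous. It is then smooth by the classical regularity theory for continuous solutions; see \cite{He}. Finally, $\int f^*(h\nu)$ does not depend on $j$, so $j$ minimises $\E(f,\cdot)$ among all complex structures. Hence the Hopf differential of $f$ vanishes, that is, $f$ is weakly conformal.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

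\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{adjunction}(i) and \ref{holomorphic}, no smooth, weakly conformal critical point of $\Phi$ is bad. By Proposition \ref{existence} there are no bad maps at all. Applying this to both orientations of $\Sigma$ proves the inequality.

For a possibly disconnected surface let $\chi_-(\Sigma)$ be the sum of $\max(0,-\chi)$ over its components. The Gromov norm of a rational class $A\in H_2(M;\R)$ is given by
\begin{equation}\label{gromovnorm}
\|A\|_1=\inf\bigl\{2\chi_-(\Sigma)/k \;:\; f_*[\Sigma]=kA,\ k\ge1\bigr\};
\end{equation}
see \cite[Chapter~1]{Ca}. So the inequality is equivalent to $|\langle e,A\rangle|\le\frac12\|A\|_1$ for all rational classes, and by continuity for all real classes. By the Hahn--Banach theorem, this holds exactly when $e$ is represented by a singular cocycle bounded by $1/2$.
\end{proof}

The optimal constant in Theorem \ref{volume} comes from the next lemma. When one factor is the orientation cocycle of the circle, the estimate is due to Bucher \cite{Bu1,Bu2}; see also \cite[Section~7]{HL}. We reduce the general case to hers.

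\begin{lemma}\label{cup}
If two classes in $H^2(M;\R)$ are represented by cocycles bounded by $1$, then their cup product is represented by a cocycle bounded by $2/3$.
\end{lemma}

\begin{proof}
Alternation of singular cochains preserves cohomology classes and does not increase the supremum norm. We may therefore represent the two classes by alternating cocycles $c$ and $c'$ bounded by $1$, and their product by $\op{Alt}(c\cup c')$.

On a given singular four-simplex, $c$ and $c'$ define alternating cocycles on triples of vertices in $\{0,\dots,4\}$. Put $c_{ij}=c(0,i,j)$, $c'_{ij}=c'(0,i,j)$ and
\[
S_0=c_{12}c'_{34}+c_{34}c'_{12}-c_{13}c'_{24}-c_{24}c'_{13}+c_{14}c'_{23}+c_{23}c'_{14}.
\]
Define $S_1,\dots,S_4$ in the same way, using the other vertices in place of $0$. Grouping the $120$ permutations by their middle vertex gives
\[
\op{Alt}(c\cup c')=\frac1{30}\sum_{v=0}^4\pm S_v .
\]
By symmetry it suffices to prove that $|S_0|\le4$. Since $S_0$ is linear in $c'$, we may assume that $c'$ is an extreme point of the polytope of alternating cocycles on $\{0,\dots,4\}$ bounded by $1$.

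We claim that $c'$ then takes only the values $\pm1$ on triples of distinct vertices. Put $x_{ij}=c'(k,l,r)$ whenever $(i,j,k,l,r)$ is an even permutation. Then $x_{ij}=-x_{ji}$, and the cocycle condition reads $\sum_jx_{ij}=0$ for every $i$. So $x$ is a circulation on the complete graph with five vertices. The edges with $|x_{ij}|<1$ contain no cycle, since otherwise we could perturb $x$ along it in both directions. If there were any such edge, some vertex would thus meet exactly one of them. The other three values at that vertex would add up to an odd integer, contradicting $\sum_jx_{ij}=0$. This proves the claim.

Since $c'_{ij}+c'_{jk}+c'_{ki}=c'(i,j,k)=\pm1$, the relation $c'_{ij}=1$ is a total order on $\{1,2,3,4\}$. Relabelling these vertices changes $S_0$ at most by a sign, so we may assume that $c'_{ij}=1$ for $i<j$. Then
\[
S_0=c(1,2,3)+c_{34}-c_{24}+c_{14},
\]
and $|S_0|\le4$.
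\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $e_1$ and $e_2$ be the Euler classes of $T\F_\omega$ and $T\F_\eta$. Since $TM$ is the sum of these two bundles,
\begin{equation}\label{numbers}
\chi(M)=\langle e_1\cup e_2,[M]\rangle,\qquad
3\op{sign}(M)=\langle e_1^2+e_2^2,[M]\rangle .
\end{equation}
Theorem \ref{main} applies to both foliations, so $e_1$ and $e_2$ are represented by cocycles bounded by $1/2$. By Lemma \ref{cup}, each of $e_1\cup e_2$, $e_1^2$ and $e_2^2$ is represented by a cocycle bounded by $1/6$. Evaluating on fundamental cycles gives $|\chi(M)|\le\|M\|/6$ and $3|\op{sign}(M)|\le\|M\|/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leaves}]
We have $\langle e,L\rangle=\chi(L)$. So $\|[L]\|_1\ge2|\chi(L)|$ by Theorem \ref{main}, and the reverse inequality follows from \eqref{gromovnorm}.

Suppose that an essential loop in $L$ is null-homotopic in $M$. By Scott's theorem \cite{Sco}, it lifts to a loop homotopic to a simple closed curve in a connected cover of $L$ of some finite degree $k$. Compressing along this curve gives a singular surface in the class $k[L]$ with $\chi_-=k|\chi(L)|-2$. This contradicts the value of $\|[L]\|_1$.
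\end{proof}

\begin{proof}[Proof of Corollary \ref{amenable}]
If $M$ is ruled, its base has amenable fundamental group and is $S^2$ or $T^2$. Otherwise $e_1$ and $e_2$ are bounded classes. The real bounded cohomology of $M$ vanishes in positive degrees because $\pi_1(M)$ is amenable \cite{Gr1}. So $e_1$ and $e_2$ are torsion, and so are $c_1(M,\Omega_\pm)=e_1\pm e_2$. By \eqref{numbers} we have $\chi(M)=\op{sign}(M)=0$, and $b_2(M)\ge2$ then gives $b_1(M)\ge2$.

If $\pi_1(M)$ is finite, it follows that $M$ is a sphere bundle over $S^2$. The nontrivial bundle carries no symplectic pair \cite[Remark~1.2]{BG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{luttinger}]
Start from the product pair on $\Sigma\times\Sigma'$. Each surgery torus $\alpha\times\beta$ has a neighbourhood $(\R/\Z)^2\times(-\delta,\delta)^2$ with coordinates $(x,y,r,s)$ in which $\omega=dx\wedge dr$ and $\eta=dy\wedge ds$. A Luttinger surgery in the direction of $\beta$ is performed by cutting along $\{r=0\}$ and regluing by
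\[
(x,y,r,s)\longmapsto(x,\,y+\rho(s),\,r,\,s),
\]
where $\rho=0$ for $s\le-\delta/2$ and $\rho$ is an integer constant for $s\ge\delta/2$; see \cite{ADK}. This map preserves both $\omega$ and $\eta$. The same holds for a surgery in the direction of $\alpha$.

If $\lambda$ denotes the meridian, the surgery with slope $\lambda+p\alpha+q\beta$ gives the same smooth manifold as the surgeries with slopes $\lambda+p\alpha$ and $\lambda+q\beta$ on two parallel copies of the torus. Hence $M$ carries a symplectic pair in all cases.

Luttinger surgery preserves the Euler characteristic and the symplectic Kodaira dimension \cite{HoLi}, so $M$ is not ruled. Theorem \ref{volume} and \cite{Bu1} now give
\[
\|M\|\ge6\chi(\Sigma\times\Sigma')=\|\Sigma\times\Sigma'\|.\qedhere
\]
\end{proof}

\end{document}
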